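\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dv}{div}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Complex conjugation and Lagrangian embeddings]
{Complex conjugation, Delzant polyhedra, and\\
Hamiltonian-minimal Lagrangian embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Mironov and
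Panov: the manifold $N$ associated with an intersection of real
quadrics is embedded in $\C^m$ as a Hamiltonian-minimal Lagrangian
submanifold if and only if the corresponding polyhedron is
Delzant. Both main steps use complex conjugation. The function
whose vanishing expresses Hamiltonian minimality is invariant
under a torus and odd under conjugation, and every orbit in $N$
has a real point. The preimages of a real point correspond, by
squaring in the torus, to the elements of its isotropy subgroup.
Neither the Lagrangian angle nor symplectic reduction is needed.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we simplify the proof of the embedding criterion for
the Hamiltonian-minimal Lagrangian submanifolds of $\C^m$ that
come from real quadrics.

Following Oh~\cite{oh}, one calls a Lagrangian immersion
\emph{Hamiltonian-minimal}, or \emph{$H$-minimal}, if compactly
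supported Hamiltonian vector fields preserve its volume to first
order. A product of $m$ round circles in $\C^m$ is an example.
Mironov~\cite{miro} found many more by moving an intersection of
real quadrics $\cR\subset\R^m$ with a torus~$T$; the result is an
$H$-minimal Lagrangian immersion $N\looparrowright\C^m$. Mironov
and Panov~\cite[Theorems~4.1 and~4.5]{mp} showed that it is an
embedding exactly when $T$ acts freely on the moment-angle
manifold~$\cZ$, and exactly when the associated polyhedron is
Delzant. See~\cite{bp} for an exposition and~\cite{ogan} for
applications to monotone Lagrangian submanifolds.

The differential-geometric part of this theorem is $H$-minimality,
which is quoted in~\cite{mp} from~\cite{miro}. We know of two
earlier approaches to it. Mironov computes the Lagrangian angle,
checks that it is harmonic in the induced metric, and applies the
identity between its differential and the mean curvature
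form~\cite{wolf}. The other approach assumes that the action is
free and passes to the K\"ahler quotient $\cZ/T$, where $N/T$ is
the fixed set of conjugation. One returns to $\C^m$ either by a
theorem of Dong~\cite{dong}, as in~\cite{mp2}, or, as Kotelskiy
does~\cite{kote}, by rescaling the quotient metric by orbit
volumes and using the Hsiang--Lawson principle~\cite{hl}, its
Hamiltonian analogue, and Noether's theorem.

We apply conjugation to $N$ itself. By the first variation formula
it is enough to show that the function $\dv(iH)$ vanishes, where
$H$ is the mean curvature vector. This function changes sign under
conjugation, so it is zero at real points; and it is
$T$-invariant, so it is zero everywhere (Theorem~\ref{hmin}).
Neither $H$ nor the induced metric has to be computed. Conjugation
also identifies each nonempty fibre of $N\to\C^m$ with an isotropy
subgroup (Lemma~\ref{fibre}). This gives both directions of the
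criterion at once (Theorem~\ref{main}), as well as the number of
sheets through each point when the criterion fails. Noncompact
intersections and redundant inequalities are allowed.

The closest earlier arguments are those of~\cite{mp2}
and~\cite{kote}, from which we take the idea of using conjugation.
The $T$-invariance of $\dv(iH)$ is used in~\cite[\S2.2]{kote},
following~\cite{dong}, and the use of isometries fixing a point to
force ordinary minimality is familiar from weakly reflective
submanifolds~\cite{ist}. Our contribution is the sign argument and
the count of preimages. The two remaining steps,
Proposition~\ref{isotropy} and Lemma~\ref{immer}, are standard; we
prove them too, so that no result of the papers above is assumed.

We also recover the statements about ordinary minimality
from~\cite{miro} and~\cite{kote} (Proposition~\ref{minimal}), and
the two fibrations and the classification for two quadrics
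from~\cite{mp} (Section~\ref{topology}). These supplements play no
part in the proof of the criterion.

\medskip

Our conventions are as follows:
\begin{itemize}
\item $\langle\,\cdot\,,\cdot\,\rangle$ is the real Euclidean
scalar product, and the symplectic form on $\C^m$ is
$\omega(v,w)=\langle iv,w\rangle$;
\item $\T^m$ is the group of vectors in $\C^m$ whose coordinates
have modulus~$1$, acting on $\C^m$ by coordinatewise
multiplication;
\item $\Z\langle v_1,\ldots,v_k\rangle$ is the group generated by
the vectors $v_1,\ldots,v_k$;
\item $L^*=\{\varphi\colon\langle\gamma,\varphi\rangle\in\Z
\text{ for all }\gamma\in L\}$ is the dual of a lattice $L$ of
full rank.
\end{itemize}

\section{Quadrics and polyhedra}
Fix vectors $\gamma_1,\ldots,\gamma_m,c\in\R^{m-n}$, and put
\[
  \mu(z)=\sum_{k=1}^m|z_k|^2\gamma_k,\qquad
  \cZ=\{z\in\C^m\colon\mu(z)=c\},\qquad \cR=\cZ\cap\R^m.
\]
For $\varphi\in\R^{m-n}$, the function
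$\mu_\varphi=\langle\mu,\varphi\rangle$ has gradient
\begin{equation}\label{grad}
  \nabla\mu_\varphi(z)=
  2\bigl(\langle\gamma_1,\varphi\rangle z_1,\ldots,
  \langle\gamma_m,\varphi\rangle z_m\bigr).
\end{equation}
As in~\cite{mp}, the intersection is assumed throughout to be
nonempty, nondegenerate and rational:
\begin{itemize}
\item[(a)] $\cR\ne\varnothing$;
\item[(b)] for each $u\in\cR$ the map
$\varphi\mapsto\nabla\mu_\varphi(u)$ is injective, that is, the
$\gamma_k$ with $u_k\ne0$ span~$\R^{m-n}$;
\item[(c)] $L=\Z\langle\gamma_1,\ldots,\gamma_m\rangle$ is a
lattice.
\end{itemize}
By~(b), $\cR$ is an $n$-dimensional manifold whose normal space in
$\R^m$ at $u$ consists of the vectors $\nabla\mu_\varphi(u)$, and
the sublattice $L_u=\Z\langle\gamma_k\colon u_k\ne0\rangle$ of $L$
has full rank. By~(c), the group
\[
  T=\bigl\{t_\varphi=(e^{2\pi i\langle\gamma_1,\varphi\rangle},\ldots,
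  e^{2\pi i\langle\gamma_m,\varphi\rangle})\colon
  \varphi\in\R^{m-n}\bigr\}\cong\R^{m-n}/L^*
\]
is a compact torus in~$\T^m$. It preserves $\cZ$, and we write
$\St(z)\subset T$ for the isotropy subgroup of a point~$z$.

Parametrise the affine $n$-plane
$\{y\in\R^m\colon\sum y_k\gamma_k=c\}$ by
$y_k=\langle a_k,x\rangle+b_k$, where $x\in\R^n$. The
\emph{associated polyhedron} is
\[
  P=\{x\in\R^n\colon\langle a_k,x\rangle+b_k\ge0
  \text{ for }k=1,\ldots,m\},
\]
with all $m$ inequalities kept as part of the data. Setting
$y_k=u_k^2$ maps $\cR$ onto~$P$. The solutions of
$\sum y_k\gamma_k=0$ are the vectors
$(\langle a_k,x\rangle)_{k=1}^m$. Passing to orthogonal
complements, we find that for $\chi\in\R^m$
\begin{equation}\label{gale}
  \sum_{k=1}^m\chi_ka_k=0\quad\Longleftrightarrow\quad
  \chi=(\langle\gamma_k,\varphi\rangle)_{k=1}^m
  \text{ for some }\varphi\in\R^{m-n}.
\end{equation}
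By~(c), the solution space of $\sum y_k\gamma_k=0$ has a basis of
integer vectors. So the $a_k$ are integer vectors in suitable
coordinates, and $\Lambda=\Z\langle a_1,\ldots,a_m\rangle$ is a
lattice. We call $P$ \emph{Delzant} if, at each $x\in P$, the
vectors $a_k$ with $\langle a_k,x\rangle+b_k=0$ form part of a
basis of~$\Lambda$.

The next statement is the usual isotropy computation in Delzant's
construction~\cite{delz}; compare~\cite[Proposition~2.3]{mp}.

\begin{proposition}\label{isotropy}
Let $u\in\cR$ and $I=\{k\colon u_k=0\}$. The group $\St(u)$ has
order $[L:L_u]$. It is trivial if and only if the vectors $a_k$,
$k\in I$, form part of a basis of~$\Lambda$.
\end{proposition}
\begin{proof}
An element of $T$ fixes $u$ when its coordinates outside $I$
equal~$1$, and only then. So $\St(u)\cong L_u^*/L^*$, which has
order $[L:L_u]$.

By~\eqref{gale} and the definition of $\Lambda$, the point
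$(e^{2\pi i\chi_k})_{k=1}^m$ belongs to $T$ if and only if
$\sum\chi_ka_k\in\Lambda$. Hence $\St(u)$ is trivial if and only
if every real combination $\sum_{k\in I}\chi_ka_k$ lying in
$\Lambda$ has integer coefficients. This says that the $a_k$,
$k\in I$, are linearly independent and generate the intersection
of $\Lambda$ with their real span, that is, they extend to a basis
of~$\Lambda$.
\end{proof}

\begin{remark}
The hypotheses appear in~\cite{mp} in two other forms as well.
First, (a) and~(b) together say that $c$ lies in the cone
generated by all the $\gamma_k$, but in no cone generated by fewer
than $m-n$ of them. Indeed, $c$ is in the cone of a subfamily
exactly when some $u\in\cR$ is supported on its indices, and then
$c$ is in the cone of a linearly independent part of that
subfamily, by Carath\'eodory's theorem.

Second, one may start with a polyhedron $P$ having a vertex, such
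that $\Lambda$ is a lattice and the $a_k$ with
$\langle a_k,x\rangle+b_k=0$ are linearly independent at each
$x\in P$. Define the $\gamma_k$ by~\eqref{gale} and put
$c=\sum b_k\gamma_k$. Then (a) is clear. Condition~(b) holds
because a nonzero $\varphi$ with $\nabla\mu_\varphi(u)=0$ would
give a nontrivial relation among the $a_k$ with $u_k=0$.
Condition~(c) holds because the space of relations among vectors
of a lattice has an integer basis.
\end{remark}

\section{Lagrangian immersions and conjugation}
Let $D=\{d\in T\colon d^2=1\}\cong\frac12L^*/L^*$. Its elements
have coordinates $\pm1$, so $D$ acts on $\cR\times T$ by
$d(u,t)=(du,dt)$, and this action is free. We consider the
$m$-dimensional manifold $N$ and the map $j$ given by
\[
  N=(\cR\times T)/D,\qquad j\colon N\to\C^m,\quad j[u,t]=tu.
\]
The torus acts on $N$ by $s[u,t]=[u,st]$. There is also an
involution $\tau[u,t]=[u,t^{-1}]$, well defined since $d^{-1}=d$
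for $d\in D$. For $p\in N$ and $s\in T$ we have
\begin{equation}\label{sym}
  j(sp)=s\,j(p),\qquad j(\tau p)=\overline{j(p)}.
\end{equation}
Every $T$-orbit in $N$ contains a point $[u,1]$, and such a point
is fixed by~$\tau$.

\begin{lemma}[\cite{miro}]\label{immer}
The map $j$ is a proper Lagrangian immersion.
\end{lemma}
\begin{proof}
It is proper because $|tu|=|u|$, the set $\cR$ is closed and $T$
is compact. By~\eqref{sym}, it suffices to examine the
differential at~$[u,1]$. Let $E$ be the tangent space of $\cR$
at~$u$, and $E^\perp$ its orthogonal complement in~$\R^m$.
By~\eqref{grad}, the differential is
\[
  E\oplus\R^{m-n}\to\C^m,\qquad
  (v,\varphi)\mapsto v+\pi i\,\nabla\mu_\varphi(u).
\]
Its image is $E\oplus iE^\perp$. This space has dimension~$m$, and
it is Lagrangian because multiplication by $i$ takes it to its
orthogonal complement $iE\oplus E^\perp$.
\end{proof}

Give $N$ the induced metric, and let $H\colon N\to\C^m$ be the
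mean curvature vector, that is, the trace of the second
fundamental form. Integrals and divergences on $N$ refer to the
Riemannian density, so no orientation is involved. The classical
first variation formula states that the derivative of the volume
along a compactly supported vector field $\xi$ is
$-\int_N\langle H,\xi\rangle$.

\begin{theorem}[\cite{miro}]\label{hmin}
The immersion $j$ is $H$-minimal.
\end{theorem}
\begin{proof}
Since $H$ is normal and $j$ is Lagrangian, $iH=dj(W)$ for a vector
field $W$ on~$N$. Put $h=\dv W$. By~\eqref{sym}, the maps $s\in T$
and $\tau$ are induced by linear isometries of~$\C^m$. They are
therefore isometries of~$N$, and
\begin{equation}\label{symH}
  H(sp)=sH(p),\qquad H(\tau p)=\overline{H(p)}.
\end{equation}
Multiplication by $i$ commutes with $s$ and anticommutes with
conjugation. Hence $s_*W=W$ and $\tau_*W=-W$, so that
\[
  h\circ s=h,\qquad h\circ\tau=-h.
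\]
The second identity gives $h[u,1]=0$, and the first then gives
$h=0$ on all of~$N$.

We finish with Oh's integration by parts~\cite{oh}. A compactly
supported Hamiltonian field on $\C^m$ has the form $i\nabla f$,
where $f$ is constant outside a ball. Subtracting this constant,
we may assume that $f$, and hence $f\circ j$, has compact support.
The derivative of the volume is
\[
  -\int_N\langle H,i\nabla f\rangle
  =\int_N\langle iH,\nabla f\rangle
  =\int_N W(f\circ j)=-\int_N(f\circ j)\,h=0.\qedhere
\]
\end{proof}

The same symmetry settles ordinary minimality. The first assertion
below is due to Kotelskiy~\cite{kote} in the compact embedded
case, and the `if' part of the second to Mironov~\cite{miro}.

\begin{proposition}\label{minimal}
The immersion $N\looparrowright\cZ$ is minimal. The immersion
$N\looparrowright\C^m$ is minimal if and only if
$\sum_k\gamma_k=0$.
\end{proposition}
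\begin{proof}
Since $\cZ=\T^m\cR$, condition~(b) makes $\cZ$ a manifold, with
normal space $E^\perp$ at $u\in\cR$. It suffices to consider $H$
at~$[u,1]$. There it lies in $iE\oplus E^\perp$ and is real
by~\eqref{symH}, so $H\in E^\perp$. Its component tangent
to~$\cZ$, which is the mean curvature vector of $N$ in~$\cZ$, is
therefore zero.

The Hessian of $\mu_\varphi$ on $\C^m$ has trace
$4\sum_k\langle\gamma_k,\varphi\rangle$ and is invariant under
multiplication by~$i$. So its restriction to a Lagrangian subspace
has half that trace. As $\mu_\varphi\circ j$ is constant, the
chain rule gives
\[
  0=\Delta(\mu_\varphi\circ j)
  =2\sum_{k=1}^m\langle\gamma_k,\varphi\rangle
  +\langle H,\nabla\mu_\varphi\rangle.
\]
The vectors $\nabla\mu_\varphi(u)$ fill $E^\perp$, so $H=0$ if and
only if $\sum_k\gamma_k=0$.
\end{proof}

\section{Lagrangian embeddings and Delzant polyhedra}
We first count the preimages of a point.

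\begin{lemma}\label{fibre}
For $u\in\cR$ and $t\in T$, the set $j^{-1}(tu)$ is in bijection
with $\St(u)$.
\end{lemma}
\begin{proof}
By~\eqref{sym} we may take $t=1$. A pair $(v,s)\in\cR\times T$
with $sv=u$ is determined by~$s$, and a given $s$ occurs exactly
when the point $s^{-1}u\in\cZ$ is real. The conjugate of this
point is~$su$, so the condition is $s^2u=u$. Thus
\[
  j^{-1}(u)\cong\{s\in T\colon s^2\in\St(u)\}/D\cong\St(u),
\]
because squaring maps the torus $T$ onto itself with kernel~$D$.
\end{proof}

We can now prove the criterion.

\begin{theorem}[{\cite[Theorems~4.1 and~4.5]{mp}}]\label{main}
Under assumptions {\rm(a)--(c)}, each of the statements below
implies the others:
\begin{itemize}
\item[(1)] $j$ embeds $N$ in $\C^m$ as an $H$-minimal Lagrangian
submanifold;
\item[(2)] $L_u=L$ for all $u\in\cR$;
\item[(3)] the action of $T$ on $\cZ$ is free;
\item[(4)] the polyhedron $P$ is Delzant.
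\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{immer} and Theorem~\ref{hmin}, $j$ is always a
proper $H$-minimal Lagrangian immersion. So (1) holds if and only
if $j$ is injective. By Lemma~\ref{fibre}, this means that
$\St(u)$ is trivial for all $u\in\cR$. The last condition is
equivalent to~(2) and to~(4) by Proposition~\ref{isotropy}. It is
equivalent to~(3) because $z\in\cZ$ has the same isotropy subgroup
as $(|z_1|,\ldots,|z_m|)\in\cR$.
\end{proof}

Whether or not $P$ is Delzant, Lemma~\ref{fibre} and
Proposition~\ref{isotropy} show that exactly $[L:L_u]$ sheets of
$N$ pass through the point~$tu$.

\begin{example}
The ellipse $u_1^2+2u_2^2=1$ gives the immersed Klein bottle
of~\cite[Example~1]{miro}. Here
$T=\{(\lambda,\lambda^2)\colon|\lambda|=1\}$, and the point
$u=(0,1/\sqrt2)$ has isotropy subgroup of order two, generated by
$d=(-1,1)$. The element $d$ itself produces no new preimage
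of~$u$, since $[u,d]=[u,1]$. The second preimage is $[-u,s]$,
where $s=(i,-1)$ is a square root of~$d$.
\end{example}

\section{Topology of the manifolds $N$}\label{topology}
The general topological properties of $N$ follow from its
definition as in~\cite{mp}.

\begin{proposition}[{\cite[Proposition~5.1]{mp}}]
The map $j$ factors through~$\cZ$, and $N$ fibres over an
$(m-n)$-dimensional torus with fibre~$\cR$. If $j$ is an
embedding, then $\cR/D$ is a manifold and $N\to\cR/D$ is a
principal $T$-bundle.
\end{proposition}
\begin{proof}
We have $j(N)=T\cR\subset\cZ$. The map $[u,t]\mapsto t^2$ is the
bundle with fibre $\cR$ associated with the principal $D$-bundle
$T\to T$, $t\mapsto t^2$. If $j$ is an embedding, then $D$ acts
freely on $\cR$ by Theorem~\ref{main}, and $N\to\cR/D$ is obtained
from $\cR\to\cR/D$ by extending the structure group from $D$
to~$T$.
\end{proof}

For $p,q\ge1$ and $0\le k\le p$, let $N_k(p,q)$ be the quotient of
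$S^{p-1}\times S^{q-1}\times S^1\times S^1$ by the two commuting
involutions that send $(v,w,\lambda_1,\lambda_2)$ to
\[
  (-v,w,-\lambda_1,\lambda_2)\qquad\text{and}\qquad
  (\rho_kv,-w,\lambda_1,-\lambda_2),
\]
where $\rho_k$ changes the signs of the first $k$ coordinates.
In~\cite{mp} the next theorem is proved by studying free actions
of $(\Z/2)^2$. We read it off from condition~(2) of
Theorem~\ref{main}. The normal form that appears is the one in
Kleinschmidt's classification~\cite{klei} of smooth complete toric
varieties of Picard number two.

\begin{theorem}[{\cite[Theorem~5.8]{mp}}]
Let $m-n=2$. Up to diffeomorphism, the compact manifolds $N$ for
which $j$ is an embedding are exactly the $N_k(p,q)$ with $p+q=m$.
\end{theorem}
\begin{proof}
Suppose that $N$ is compact and $j$ is an embedding. By~(b),
$c\ne0$. Call a combination $\sum y_l\gamma_l$ \emph{positive} if
the $y_l$ are nonnegative and not all zero. Then $c$ is a positive
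combination, while $0$ is not, since $\cR$ is bounded. So a
positive combination lying on the line $\R c$ is a positive
multiple of~$c$. After rescaling it has the form
$\sum u_l^2\gamma_l$ with $u\in\cR$, and the vectors occurring in
it generate $L$ by Theorem~\ref{main}.

It follows that no $\gamma_l$ lies on $\R c$, that both sides of
this line are occupied, and that any two of the $\gamma_l$ on
opposite sides form a basis of $L$ in which $c$ has positive
coordinates. Denote the vectors on the two sides by
$\alpha_1,\ldots,\alpha_p$ and $\beta_1,\ldots,\beta_q$. The bases
$(\alpha_r,\beta_s)$ of $L$ have the same orientation, so
$\det(\alpha_r,\beta_s)$ is a nonzero constant. If
$\alpha_r\ne\alpha_{r'}$, then all the $\beta_s$ are parallel to
$\alpha_r-\alpha_{r'}$, and hence equal. Thus, exchanging the
sides if necessary, we may assume that the $\beta_s$ are equal.

In the basis $(\alpha_1,\beta_1)$ we now have $\beta_s=(0,1)$ and
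$\alpha_r=(1,d_r)$ with $d_r\in\Z$, and $\cR\subset\R^p\times\R^q$
is given by
\begin{equation}\label{two}
  |v|^2=c_1,\qquad \sum_{r=1}^pd_rv_r^2+|w|^2=c_2.
\end{equation}
The coordinates $c_1$ and $c_2-d_rc_1$ of $c$ in each basis
$(\alpha_r,\beta_1)$ are positive, so $c_2-\sum d_rv_r^2>0$ on the
sphere $|v|^2=c_1$. Therefore $(v,w)\mapsto(v/|v|,w/|w|)$ is a
diffeomorphism $\cR\to S^{p-1}\times S^{q-1}$, and it commutes
with changes of signs. An element $(\lambda_1,\lambda_2)$ of
$T\cong S^1\times S^1$ multiplies $v_r$ by
$\lambda_1\lambda_2^{d_r}$ and $w$ by~$\lambda_2$. Hence
$N\cong N_k(p,q)$, where $k$ is the number of odd~$d_r$.

Conversely, take~\eqref{two} with $c=(1,2)$, with $d_r=1$ for
$r\le k$ and $d_r=0$ for $r>k$. Every solution $u=(v,w)$ has
$v\ne0$ and $w\ne0$, so $L_u=L=\Z^2$. Thus (a)--(c) hold, and $j$
embeds $N\cong N_k(p,q)$ by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

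\bibitem{bp}
V.~M.~Buchstaber and T.~E.~Panov. \emph{Toric Topology}. Math.
Surveys Monogr.~204, Amer. Math. Soc., Providence, RI, 2015;
arXiv:1210.2368.

\bibitem{delz}
T.~Delzant. \emph{Hamiltoniens p\'eriodiques et images convexes de
l'application moment}. Bull. Soc. Math. France~\textbf{116}
(1988), 315--339.

\bibitem{dong}
Y.~Dong. \emph{Hamiltonian-minimal Lagrangian submanifolds in
Kaehler manifolds with symmetries}. Nonlinear Anal.~\textbf{67}
(2007), 865--882; arXiv:math/0412229.

\bibitem{hl}
W.-Y.~Hsiang and H.~B.~Lawson. \emph{Minimal submanifolds of low
cohomogeneity}. J.~Differential Geom.~\textbf{5} (1971), 1--38.

\bibitem{ist}
O.~Ikawa, T.~Sakai and H.~Tasaki. \emph{Weakly reflective
submanifolds and austere submanifolds}. J.~Math. Soc.
Japan~\textbf{61} (2009), 437--481.

\bibitem{klei}
P.~Kleinschmidt. \emph{A classification of toric varieties with
few generators}. Aequationes Math.~\textbf{35} (1988), 254--266.

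\bibitem{kote}
A.~Kotelskiy. \emph{Minimal and Hamiltonian-minimal submanifolds
in toric geometry}. arXiv:1307.8140.

\bibitem{miro}
A.~E.~Mironov. \emph{New examples of Hamilton-minimal and minimal
Lagrangian manifolds in $\C^n$ and $\C P^n$}. Sb.
Math.~\textbf{195} (2004), 85--96; arXiv:math/0309128.

\bibitem{mp}
A.~E.~Mironov and T.~E.~Panov. \emph{Intersections of quadrics,
moment-angle manifolds, and Hamiltonian-minimal Lagrangian
embeddings}. Funktsional. Anal. i Prilozhen.~\textbf{47} (2013),
no.~1, 47--61; arXiv:1103.4970.

\bibitem{mp2}
A.~E.~Mironov and T.~E.~Panov. \emph{Hamiltonian-minimal
Lagrangian submanifolds in toric varieties}. Russian Math.
Surveys~\textbf{68} (2013), 392--394; arXiv:1301.2679.

\bibitem{ogan}
V.~Oganesyan. \emph{Monotone Lagrangian submanifolds of $\C^n$ and
toric topology}. arXiv:1812.05007.

\bibitem{oh}
Y.-G.~Oh. \emph{Volume minimization of Lagrangian submanifolds
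under Hamiltonian deformations}. Math.~Z.~\textbf{212} (1993),
175--192.

\bibitem{wolf}
J.~Wolfson. \emph{Minimal Lagrangian diffeomorphisms and the
Monge--Amp\`ere equation}. J.~Differential Geom.~\textbf{46}
(1997), 335--373.

\end{thebibliography}

\end{document}
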